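\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\bar{\mathcal{C}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\val}{val}

\title{\bf Twisting finite quantum groupoids by stable 3-cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

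\begin{document}
\maketitle

\begin{abstract}
The twists by which Hopf algebroids are usually deformed do not change the
monoidal category of modules. We construct a twist that does. Let $\C$ be a
spherical fusion category defined over a ring of $p$-adic integers. Let $S$ be
a group of invertible objects which acts freely on the simple objects and for
which $\dim\C/|S|$ is a unit. We prove that the associators congruent to that
of $\C$ are classified by the stable classes in the third cohomology of $S$.
Hence every stable class of $p$-power order yields a new associator on the
whole of $\C$, although $\C$ need not have any grading. As an application we
show that the fusion category of every Haagerup--Izumi subfactor for a group of
odd prime order $p$ has a twisted companion for each class in
$H^3(\mathbb Z/p,\mathbb C^\times)$.
\end{abstract}

\section{Introduction}

Hopf algebroids in the sense of B\"ohm and Szlach\'anyi \cite{B,BSz} are the
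symmetries of depth two Frobenius extensions. The best understood examples are
the semisimple weak Hopf algebras, and every complex fusion category is the
category of modules over one of these \cite{Hay,O}. To find new finite quantum
symmetries of this kind is therefore to find new fusion categories.

One would like to produce new examples from old ones by twisting. B\"ohm
\cite{B} showed that the antipodes on a given bialgebroid differ by twists which
are analogues of characters. One step further, the coproduct can be twisted by
a 2-cocycle \cite{X}. Neither operation affects the monoidal category of
modules. To change that category one needs a 3-cocycle. If a fusion category is
graded by a group, its associator can be multiplied by any 3-cocycle of that
group, as in \cite{KW}. But the Haagerup category and its relatives have no
non-trivial grading. They contain a group only as a \emph{subcategory} of
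invertible objects, and there is no evident way to extend a cocycle from this
subcategory to the remaining objects. The following condition is necessary for
such an extension.

\begin{defi}\label{stable}
Let $\C$ be a fusion category and $I$ the set of isomorphism classes of its
simple objects. Let $S\subset I$ be a group of invertible objects whose action
$X\mapsto X\ot s$ on $I$ is free. For $X\in I$ let $Q_X$ be the group of those
$g\in S$ for which
\[
 g\ot X\cong X\ot\alpha_X(g)
\]
with some $\alpha_X(g)\in S$. This defines a homomorphism $\alpha_X:Q_X\to S$.
Let $U$ be an abelian group with trivial action. A class $c\in H^n(S,U)$ is
\emph{stable} if $\alpha_X^*c=\res^S_{Q_X}c$ for all $X\in I$. The stable classes
form a subgroup $H^n(S,U)^{\st}$.
\end{defi}

For the category of vector spaces graded by a finite group $\Gamma\supset S$
these are the stable elements of Cartan and Eilenberg
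\cite[Chapter~XII]{CE}. Their theorem says that a stable class of $p$-power
order extends to $\Gamma$ if the index of $S$ is prime to $p$. Our main result,
Theorem~\ref{main}, proves this for the pentagon equation of a spherical fusion
category with good reduction at $p$, the index being $\dim\C/|S|$. The
extension is unique among the associators congruent to the given one.

The starting point is that a root of unity of $p$-power order is congruent to
$1$ modulo every prime above $p$. A twist which is a discrete jump over
$\mathbb C$ is thus a small deformation $p$-adically, and it can be constructed
by successive approximation. Etingof, Nikshych and Ostrik \cite{ENO} proved
that the deformation cohomology of Davydov and Yetter \cite{D,Y} vanishes when
the global dimension is invertible, by averaging over the simple objects. They
used this to lift fusion categories from characteristic $p$. We work at a prime
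which divides the global dimension, and average over the orbits of $S$ instead.

The application concerns the Haagerup--Izumi categories. Such a category has
invertible objects $g$ forming an abelian group $G$ of odd order, and further
simple objects $g\rho$, with
\begin{equation}\label{HI}
 g\rho=\rho g^{-1},\qquad \rho^2=\one+\sum_{g\in G}g\rho .
\end{equation}
Izumi \cite{I1} reduced the construction of the corresponding subfactors to a
system of polynomial equations and solved it for $|G|=3,5$. Evans and Gannon
\cite{EG1} solved it for the cyclic groups of orders $7$ and $9$, and
numerically up to order $19$. In all these categories the associator is trivial
on $G$. Evans and Gannon noticed that the modular data of their centres belong
to families indexed by a cohomology class, and they asked whether the twisted
members are realized. We prove that for $G=\mathbb Z/p$ \emph{every} solution of
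Izumi's system gives rise to a fusion category with the rules (\ref{HI}) and
with any prescribed associator on $G$ (Theorem~\ref{HIthm}). In particular such
categories exist for $p=5$ and $p=7$.

For $p=3$ twisted categories were known. Izumi \cite{I2} obtained them by
de-equivariantizing near-group categories for $\mathbb Z/9$ found in
\cite{EG2}. For larger $p$ that route needs a near-group category for
$\mathbb Z/p^2$. To our recollection, Radchenko and Wheeler have recently
constructed near-group categories from quantum dilogarithms. We have not
compared their examples with ours, and they may give a second construction of
some of the twisted categories. Our argument uses no near-group category and no
formula for the solution.

The limits of the application should be stated. The untwisted category is an
input, and we prove that it has good reduction only for $G$ of prime order. The
twisted categories are shown to be pseudo-unitary. We do not prove that they
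are unitary, and we do not compute their modular data. So the question of Evans
and Gannon is not settled for subfactors.

In Section~\ref{sec:cat} we review fusion categories over a local ring, and in
Section~\ref{sec:def} their deformations. In Section~\ref{sec:int} we introduce
an integral relative to $S$ and use it to compute the deformation cohomology.
Section~\ref{sec:twist} contains the main theorem and Section~\ref{sec:HI} the
application.

\section{Fusion categories over a local ring}\label{sec:cat}

Throughout, $K$ is a finite extension of $\mathbb Q_p$, with ring of integers
$\OO$, uniformizer $\pi$, valuation $\val$ and finite residue field $k$. For
$n\ge1$ we put $U_n=1+\pi^n\OO$, and we identify $U_n/U_{n+1}$ with the additive
group of $k$ by $1+\pi^nx\mapsto\bar x$. Our general references are \cite{EGNO}
for tensor categories and \cite{Br} for group cohomology.

\begin{defi}
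A \emph{fusion category over} a commutative local ring $R$ is an $R$-linear
additive rigid monoidal category with a finite set $I\ni\one$ of objects, called
simple, subject to two conditions. For $X,Y\in I$ the module $\Hom(X,Y)$ is free
on $\id_X$ if $X=Y$ and is zero otherwise. Every object is a finite direct sum
of simple ones.
\end{defi}

A fusion category $\C$ over $\OO$ gives a fusion category $\C_K$ over $K$, and a
fusion category $\Cb$ over $k$, its \emph{reduction}. All three have the same
fusion rules. Let $\iota:\mathbb C\to\overline{\mathbb Q}_p$ be an isomorphism
of fields. A complex fusion category has \emph{good reduction at $\iota$} if,
after transport by $\iota$, it comes from a fusion category over some $\OO$ by
extension of scalars.

\begin{lemma}\label{piv}
A pivotal structure $j$ on $\C_K$ is defined over $\OO$.
\end{lemma}

\begin{proof}
For $X\in I$ write $j_X$ as $\pi^{v(X)}$ times an isomorphism over $\OO$. The
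tensor structure of the double dual is invertible over $\OO$. Hence the
monoidality of $j$ gives $v(Z)=v(X)+v(Y)$ for every simple summand $Z$ of
$X\ot Y$. Taking $Y=X$, with $v(X)$ first maximal and then minimal, we get
$v=0$.
\end{proof}

In a spherical category we write $d_X$ for the dimension of $X$ and
$\tr_X:\End(V\ot X)\to\End(V)$ for the partial trace. Over any field $d_X\neq0$
for simple $X$ \cite[Proposition~4.8.4]{EGNO}. For invertible $s$ we have
$d_s^2=d_sd_{s^*}=1$. The next lemma is the usual handle slide, written for one
simple object at a time.

\begin{lemma}\label{slide}
In a spherical fusion category over a field let $V,V'$ be objects, $Y\in I$ and
$\varphi\in\End(V'\ot Y)$. Let $\varphi_W\in\End(V'\ot W)$ be the family,
natural in $W$, which is $\varphi$ for $W=Y$ and zero for the other simple $W$.
Then
\[
 \sum_{X\in I}d_X\tr_X(\varphi_{V\ot X})=d_Y\tr_Y(\varphi)\ot\id_V .
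\]
\end{lemma}

\begin{proof}
For $X\in I$ choose bases $q_i:V\ot X\to Y$ and $j_i:Y\to V\ot X$ with
$q_ij_l=\delta_{il}\id_Y$. Then
$\varphi_{V\ot X}=\sum_i(\id\ot j_i)\varphi(\id\ot q_i)$. Bending the legs $X$
and $Y$ gives bases $\hat q_i:Y^*\ot V\to X^*$ and $\hat j_i:X^*\to Y^*\ot V$.
Taking traces shows that $\hat q_i\hat j_l=\delta_{il}(d_Y/d_X)\id$. Therefore
\begin{equation}\label{complete}
 \sum_{X,i}d_X\,\hat j_i\hat q_i=d_Y\,\id_{Y^*\ot V}.
\end{equation}
By the duality identities $\tr_X(\varphi_{V\ot X})$ is obtained from
$\sum_i\varphi\ot\hat j_i\hat q_i\in\End(V'\ot Y\ot Y^*\ot V)$ by composing with
the coevaluation $\one\to Y\ot Y^*$ and the evaluation $Y\ot Y^*\to\one$. Now
apply (\ref{complete}).
\end{proof}

\section{Deformations}\label{sec:def}

Let $\C$ be a fusion category over $\OO$ with associator $a$. We keep the
underlying category and the functor $\ot$ fixed.

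\begin{defi}
A \emph{deformation} of $\C$ is a natural isomorphism $a'\equiv a\pmod\pi$
satisfying the pentagon equation. A natural automorphism $J\equiv\id\pmod\pi$
of the functor $\ot$ transforms $a'$ into another deformation $a'^J$, namely the
one for which $(\mathrm{Id},J)$ is a tensor functor from $a'$ to $a'^J$. We call
$a'$ and $a'^J$ \emph{gauge equivalent}.
\end{defi}

The \emph{Davydov--Yetter complex} of $\Cb$ has as $C^n$ the space of natural
endomorphisms $f_{V_1,\dots,V_n}$ of $V_1\ot\dots\ot V_n$. Omitting the
associator of $\Cb$, its differential is
\begin{multline}\label{DY}
 (\partial f)_{V_1,\dots,V_{n+1}}=\id_{V_1}\ot f_{V_2,\dots,V_{n+1}}
 +\sum_{i=1}^n(-1)^if_{V_1,\dots,V_i\ot V_{i+1},\dots,V_{n+1}}\\
 +(-1)^{n+1}f_{V_1,\dots,V_n}\ot\id_{V_{n+1}}.
\end{multline}
Its cohomology is denoted by $H^n(\Cb)$. We use the following standard facts
from \cite{D,Y} and \cite[Sections 7 and 9]{ENO}. They are usually stated for
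power series or for Witt vectors, but their proofs use only that
$\pi^n\OO/\pi^{n+1}\OO$ is annihilated by $\pi$. Let $n\geq 1$, and let all
associators be congruent to $a$ modulo $\pi$.

\begin{itemize}
\item[(D1)] If $a'$ satisfies the pentagon equation modulo $\pi^n$, then the
ratio of the two sides is $\id+\pi^no$, where $\bar o\in C^4$ is a cocycle.
Replacing $a'$ by $a'(\id+\pi^nb)$ changes $\bar o$ by $\pm\partial\bar b$.
\item[(D2)] If $J=\id+\pi^nb$, then
$a'^J\equiv a'(\id\pm\pi^n\partial\bar b)\pmod{\pi^{n+1}}$.
\item[(D3)] If a natural isomorphism between two tensor autoequivalences of a
deformation is monoidal modulo $\pi^n$, then its defect modulo $\pi^{n+1}$ is a
2-cocycle. Changing the isomorphism in order $\pi^n$ changes this cocycle by an
arbitrary coboundary.
\end{itemize}

The signs depend on conventions and will play no role.

\begin{lemma}\label{isfusion}
A deformation of $\C$ is a fusion category over $\OO$. If $H^2(\Cb)=0$, then
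every pivotal structure on $\Cb$ lifts to it.
\end{lemma}

\begin{proof}
The unit axiom in the form of \cite[Definition~2.1.1]{EGNO} does not involve the
associator. For a simple object, form the two zigzag composites with the old
evaluation and coevaluation and the new associator. They are scalars in $U_1$.
Rescale the evaluation so that one of them becomes $1$. The other is then an
invertible idempotent, so it is $1$ as well. This proves rigidity. The second
claim follows by applying (D3) successively to the identity functor and the
double dual, since $\OO$ is complete.
\end{proof}

From now on $S$ is as in Definition~\ref{stable}. A natural endomorphism of an
iterated tensor product can be prescribed arbitrarily on tuples of simple
objects, and on tuples from $S$ it is a scalar. We write $f|_S$ for the
resulting function. By (\ref{DY}), $f\mapsto f|_S$ is a chain map onto the bar
complex of $S$. It induces
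\[
 \res:H^n(\Cb)\to H^n(S,k).
\]
Similarly, the ratio of two associators restricts to a 3-cocycle of $S$. A gauge
transformation $J$ changes this cocycle by the coboundary of $J|_S$, and every
$U_1$-valued 2-cochain of $S$ occurs as some $J|_S$.

\begin{lemma}\label{necessary}
i) The image of $\res$ consists of stable classes.

ii) Let $R$ be $\OO$ or a quotient of it. Let $a',a''$ be solutions of the
pentagon equation over $R$ which are congruent modulo $\pi^n$. Then the class of
$(a''/a')|_S$ in $H^3(S,1+\pi^nR)$ is stable.
\end{lemma}

\begin{proof}
Fix $X\in I$. Let $E$ be the category with two objects $0$ and $1$, with
$\End(0)=\End(1)=S$, with the set $S\ot X\ot S\subset I$ as the arrows from $1$
to $0$, and with no arrows from $0$ to $1$. Composition is the tensor product.
The tensor product of a string of composable arrows is simple. Hence a cocycle
in $C^n$ takes scalar values on such strings, and by (\ref{DY}) these form a
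cocycle on the nerve of $E$. The same holds for $a''/a'$, as one sees by
dividing one pentagon equation by the other.

Consider the two functors $Q_X\to E$ given by $g\mapsto g\in\End(0)$ and by
$g\mapsto\alpha_X(g)\in\End(1)$. The arrow $X$ is a natural transformation
between them. So they induce the same map on cohomology with constant
coefficients, which is the claim.
\end{proof}

\section{The relative integral}\label{sec:int}

In this section and the next, $\C$ is a spherical fusion category over $\OO$.
We fix a set $I/S\subset I$ of representatives of the right $S$-orbits which
contains $\one$, and we assume that the \emph{index}
\begin{equation}\label{index}
 [\C:S]=\sum_{X\in I/S}d_X^2=\frac{\dim\C}{|S|}
\end{equation}
is a unit of $\OO$. The computations of this section take place in $\Cb$.

Let $B^n=C^{n+1}$. We write its elements as $f_{V_1,\dots,V_n,X}$ and equip it
with the differential obtained from (\ref{DY}) by dropping the last term:
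\begin{multline}\label{dec}
 (\partial'f)_{V_1,\dots,V_{n+1},X}=\id_{V_1}\ot f_{V_2,\dots,V_{n+1},X}
 +\sum_{i=1}^n(-1)^if_{V_1,\dots,V_i\ot V_{i+1},\dots,V_{n+1},X}\\
 +(-1)^{n+1}f_{V_1,\dots,V_n,V_{n+1}\ot X}.
\end{multline}
Since $-\ot s$ is an equivalence, the formula
\[
 (s\cdot f)_{V_1,\dots,V_n,X}\ot\id_s=f_{V_1,\dots,V_n,X\ot s}
\]
defines an action of $S$ on the complex $B$. Let $B^S$ be the subcomplex of
invariants.

\begin{lemma}\label{resolution}
The map $r(f)(g_1,\dots,g_n)=f_{g_1,\dots,g_n,\one}$ induces isomorphisms
$H^n(B^S)\cong H^n(S,k)$.
\end{lemma}

\begin{proof}
Augment $B$ by the scalars $k\to B^0$. For $f\in B^n$ put
$(\sigma f)_{V_1,\dots,V_{n-1},X}=f_{V_1,\dots,V_{n-1},X,\one}$, which for $n=0$
means $\sigma f=f_\one\in k$. From (\ref{dec}) we read off
$\sigma\partial'f-\partial'\sigma f=(-1)^{n+1}f$. Thus $B$ is a resolution of
$k$. The space $B^n$ is a direct sum indexed by the value $X\in I$ of the last
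variable, and $S$ permutes the summands freely. So $B^n$ is a free, hence
injective, $kS$-module.

All this applies also to the subcategory generated by $S$, for which the
invariant subcomplex is the bar complex of $S$. Restriction to this subcategory
is a map of injective resolutions of $k$ extending the identity. It therefore
induces an isomorphism on the cohomology of the invariants.
\end{proof}

\begin{defi}
The \emph{relative integral} of $f\in(B^n)^S$ is the cochain $\int f\in C^n$
given by
\[
 \Big(\int f\Big)_{V_1,\dots,V_n}=\sum_{X\in I/S}d_X\tr_X\big(f_{V_1,\dots,V_n,X}\big).
\]
\end{defi}

If $p$ divides $|S|$, the same sum taken over all of $I$ is zero. The point of
the next lemma is that the sum over $I/S$ retains the invariance of an integral.

\begin{lemma}\label{chain}
The relative integral is a chain map $B^S\to C$.
\end{lemma}

\begin{proof}
The partial trace over $X$ takes each term of (\ref{dec}) except the last into
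the corresponding term of (\ref{DY}). For the last term, split $V_{n+1}\ot X$
into its isotypic components. Let $T(X,Y)$ be the contribution of the
$Y$-isotypic component to $d_X\tr_X(f_{V_1,\dots,V_n,V_{n+1}\ot X})$. Since $f$
is invariant and $d_s^2=1$, we have $T(X\ot s,Y\ot s)=T(X,Y)$. Both
$(I/S)\times I$ and $I\times(I/S)$ are sets of representatives for the diagonal
action of $S$ on $I\times I$. Using Lemma~\ref{slide} we obtain
\[
 \sum_{X\in I/S}\sum_{Y\in I}T(X,Y)=\sum_{Y\in I/S}\sum_{X\in I}T(X,Y)
 =\sum_{Y\in I/S}d_Y\tr_Y(f_{V_1,\dots,V_n,Y})\ot\id_{V_{n+1}}.
\]
This is the last term of (\ref{DY}) for $\int f$.
\end{proof}

Let $S\backslash I/S\subset I/S$ be a set of representatives of the two-sided
orbits. For $X$ in this set, and for any coefficient group $U$, put
\[
 T_X=\cores_{Q_X}^S\circ\,\alpha_X^*:\ H^n(S,U)\to H^n(S,U).
\]
On a stable class $T_X$ is multiplication by $[S:Q_X]$, which is the number of
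right orbits in $S\ot X\ot S$.

\begin{theorem}\label{cohom}
Restriction is an isomorphism $H^n(\Cb)\cong H^n(S,k)^{\st}$ for every $n$.
Moreover, the operator $\sum_{X\in S\backslash I/S}d_X^2T_X$ maps $H^n(S,k)$ into
$H^n(S,k)^{\st}$.
\end{theorem}

\begin{proof}
\emph{Injectivity.} The map $e:C\to B^S$ given by
$(ef)_{V_1,\dots,V_n,X}=f_{V_1,\dots,V_n}\ot\id_X$ is a chain map. It satisfies
$\int ef=[\C:S]f$ and $r(ef)=f|_S$. By Lemma~\ref{chain} it is injective on
cohomology, and then so is $\res$ by Lemma~\ref{resolution}.

\emph{The image.} Write each $Y\in I$ as $Y'\ot\gamma(Y)$ with $Y'\in I/S$ and
$\gamma(Y)\in S$. The isotypic decompositions of the objects
$V_{i+1}\ot\dots\ot V_n\ot X$, $0\le i\le n$, give commuting projections of
$V_1\ot\dots\ot V_n\ot X$. They split it into summands labelled by
$(Y_0,\dots,Y_n)\in I^{n+1}$. For an $n$-cochain $c$ of $S$, let
$\tilde c\in B^n$ act on this summand by the scalar
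\[
 c\big(\gamma(Y_0)\gamma(Y_1)^{-1},\dots,\gamma(Y_{n-1})\gamma(Y_n)^{-1}\big).
\]
It is invariant because $\gamma(Y\ot s)=\gamma(Y)s$. The successive terms of
(\ref{dec}) amount to omitting the successive labels, so $c\mapsto\tilde c$ is a
chain map.

If the $V_i=g_i$ lie in $S$, there is only one summand, with
$Y_i=g_{i+1}\ot\dots\ot g_n\ot X$. Hence
\begin{equation}\label{mackey}
 \Big(\int\tilde c\Big)_{g_1,\dots,g_n}=\sum_{X\in I/S}d_X^2\,
 c\big(\gamma(Y_0)\gamma(Y_1)^{-1},\dots,\gamma(Y_{n-1})\gamma(Y_n)^{-1}\big).
\end{equation}
Consider the part of this sum which belongs to one two-sided orbit
$S\ot X\ot S$. The weight $d_X^2$ is constant on it, and its right orbits form
the left $S$-set $S/Q_X$. The values of $c$ occurring in (\ref{mackey}) form a
cochain of the action groupoid of this $S$-set, that is, a cochain of $S$ with
coefficients in $k[S/Q_X]$. Its restriction to the stabilizer $Q_X$ is
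$\alpha_X^*c$. Under Shapiro's isomorphism, summation over $S/Q_X$ is the
corestriction. So for a cocycle $c$ we get
\[
 \res\Big[\int\tilde c\Big]=\sum_{X\in S\backslash I/S}d_X^2\,T_X[c].
\]
This class is stable by Lemma~\ref{necessary}, which proves the second claim.
If $[c]$ is itself stable, the right hand side is $[\C:S]\,[c]$. Hence $[c]$ lies
in the image of $\res$.
\end{proof}

Since associators multiply, we need a version of this operator that acts on
cohomology with multiplicative coefficients. For this the weights $d_X^2$ have
to be replaced by integers.

\begin{cor}\label{theta}
There are integers $w_X$ such that $\Theta=\sum_{X\in S\backslash I/S}w_XT_X$ has
the following properties.

i) It fixes every class in $H^n(S,U)^{\st}$, for every abelian group $U$.

ii) It maps $H^n(S,k)$ into the image of $\res$.
\end{cor}

\begin{proof}
Choose an $\mathbb F_p$-linear map $t:k\to\mathbb F_p$ which sends the residue of
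$[\C:S]$ to $1$, and choose integers $w_X\equiv t(d_X^2)\pmod p$. Then
$\sum_Xw_X[S:Q_X]\equiv1\pmod p$. As $Q_\one=S$, we can change $w_\one$ by a
multiple of $p$ so that this sum equals $1$. This gives i).

Stability is a linear condition defined over $\mathbb F_p$, so
$H^n(S,k)^{\st}=H^n(S,\mathbb F_p)^{\st}\ot k$. For $c\in H^n(S,\mathbb F_p)$ the
element $\sum_XT_Xc\ot d_X^2$ lies in this space by Theorem~\ref{cohom}.
Applying $\id\ot t$ shows that $\Theta c$ is stable. By linearity $\Theta$ maps
$H^n(S,k)$ into $H^n(S,k)^{\st}$, which is the image of $\res$.
\end{proof}

Note that $\Theta$ commutes with homomorphisms of coefficient groups and with
connecting homomorphisms, because each $T_X$ does.

\section{Twist of the associator}\label{sec:twist}

Theorem~\ref{cohom} concerns the linearized pentagon equation. We now prove its
counterpart for the equation itself.

\begin{theorem}\label{main}
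Let $\C$ be a spherical fusion category over $\OO$ with associator $a$. Let $S$
be a group of invertible objects acting freely on $I$ from the right, such that
$\dim\C/|S|$ is a unit of $\OO$. Then $a'\mapsto[(a'/a)|_S]$ is a bijection
\[
 \{\text{deformations of }\C\}/\text{gauge equivalence}
 \ \longrightarrow\ H^3(S,U_1)^{\st}.
\]
\end{theorem}

We call the deformation $\C^\omega$ corresponding to $\omega$ the \emph{twist}
of $\C$ by $\omega$.

\begin{proof}
The map is well defined by Lemma~\ref{necessary}.

\emph{Surjectivity.} Let $\omega$ be a $U_1$-valued cocycle whose class is
stable. Let $\mathcal A_n$ be the set of solutions $a'$ of the pentagon equation
over $\OO/\pi^n$ with $a'\equiv a\pmod\pi$ and
$(a'/a)|_S\equiv\omega\pmod{\pi^n}$. These are finite sets forming an inverse
system, and $\mathcal A_1=\{\bar a\}$. An element of the inverse limit is a
deformation as required. So it is enough to show that
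$\mathcal A_n\neq\emptyset$ implies $\mathcal A_{n+1}\ne\emptyset$.

Lift an element of $\mathcal A_n$ to a natural isomorphism $\tilde a$ over
$\OO/\pi^{n+1}$ with $(\tilde a/a)|_S=\omega$. The pentagon equation holds on
$S$, so the cocycle $\bar o$ of (D1) vanishes on $S$. By Theorem~\ref{cohom} it
is a coboundary. Hence some $a'=\tilde a(\id+\pi^nb)$ solves the pentagon
equation over $\OO/\pi^{n+1}$. For this solution
\[
 (a'/a)|_S=\omega\cdot(1+\pi^nb|_S),
\]
so $\bar b|_S$ is a cocycle. Let $\beta\in H^3(S,k)$ be its class, and let
$i:k\to U_1/U_{n+1}$ be the inclusion $\bar x\mapsto1+\pi^nx$.

The class of $(a'/a)|_S$ is stable by Lemma~\ref{necessary}, and that of
$\omega$ is stable by assumption. So $i_*\beta$ is stable. By
Corollary~\ref{theta},
\[
 i_*\beta=\Theta\,i_*\beta=i_*\Theta\beta=i_*\res[z]
\]
for some cocycle $z\in C^3$. By (D1), $a''=a'(\id-\pi^nz)$ also solves the
pentagon equation over $\OO/\pi^{n+1}$. Now $(a''/a)|_S$ and $\omega$ have the
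same class in $H^3(S,U_1/U_{n+1})$. A gauge transformation makes these two
cocycles equal, and the result lies in $\mathcal A_{n+1}$.

\emph{Injectivity.} Let $a'$ and $a''$ be deformations with the same class.
After a gauge transformation they coincide on $S$. Suppose that they coincide
on $S$ and are congruent modulo $\pi^n$, as is the case for $n=1$. We shall find
$J\equiv\id\pmod{\pi^n}$ such that $a''^J$ and $a'$ coincide on $S$ and are
congruent modulo $\pi^{n+1}$. The product of these transformations converges and
gives the gauge equivalence.

Write $a''=a'(\id+\pi^nz)$. By (D1), $\bar z$ is a cocycle. It vanishes on $S$,
so it is a coboundary by Theorem~\ref{cohom}. By (D2) there is $\bar b\in C^2$,
with $\partial\bar b=\pm\bar z$, such that
\begin{equation}\label{step}
 a''^J\equiv a'\pmod{\pi^{n+1}}\qquad\text{whenever}\qquad
 J\equiv\id+\pi^n\bar b\pmod{\pi^{n+1}}.
\end{equation}
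The restriction $\bar b|_S$ is a cocycle. Let $\beta\in H^2(S,k)$ be its class,
and let $\Delta:H^2(S,k)\to H^3(S,U_{n+1})$ be the connecting homomorphism of
\[
 1\to U_{n+1}\to U_n\to k\to0 .
\]
For $J$ as in (\ref{step}), the cocycle $(a''^J/a')|_S$ is the coboundary of
$J|_S$ or of its inverse. So it represents $\pm\Delta\beta$, and this class is
stable by Lemma~\ref{necessary}. By Corollary~\ref{theta},
\[
 \Delta\beta=\Theta\Delta\beta=\Delta\Theta\beta=\Delta\res[y]
\]
for some cocycle $y\in C^2$. Replace $\bar b$ by $\bar b-y$. This preserves
(\ref{step}) and achieves $\Delta\beta=0$. Then $\bar b|_S$ lifts to a
$U_n$-valued 2-cocycle of $S$. Choose $J$ as in (\ref{step}) with $J|_S$ equal
to this cocycle. Then $a''^J$ coincides with $a''$, and hence with $a'$, on $S$.
\end{proof}

\begin{cor}\label{complex}
Let $\C$ be a complex spherical fusion category with good reduction at
$\iota:\mathbb C\to\overline{\mathbb Q}_p$. Let $S$ be a group of invertible
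objects acting freely on $I$ from the right, such that $\iota(\dim\C/|S|)$ is a
$p$-adic unit. Let $\omega\in H^3(S,\mathbb C^\times)$ be a stable class of
$p$-power order. Then there is a complex fusion category with the fusion rules
of $\C$ whose associator on $S$ is $\omega$ times that of $\C$.
\end{cor}

\begin{proof}
For every finite group $Q$ the $p$-primary part of $H^3(Q,\mathbb C^\times)$ is
$H^3(Q,\mu_{p^\infty})$. So $\omega$ comes from a stable class with coefficients
in $\mu_{p^\infty}$. A representing cocycle, and the finitely many cochains
which express its stability, take values in some $\mu_{p^m}$. Enlarge $K$ so
that it contains $\mu_{p^m}$ and so that the spherical structure is defined over
it. Then $\mu_{p^m}\subset U_1$. The claim follows from Lemma~\ref{piv},
Theorem~\ref{main} and Lemma~\ref{isfusion}, on returning to $\mathbb C$ by
$\iota^{-1}$.
\end{proof}

\section{Twisted Haagerup--Izumi categories from untwisted ones}\label{sec:HI}

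We recall Izumi's construction; see \cite[Section~7]{I1} and \cite{EG1}. Let
$G$ be an abelian group of odd order, now written additively, and let $\lambda$
be the positive root of $\lambda^2=1+|G|\lambda$. \emph{Izumi's system} for a
function $A:G\times G\to\mathbb C$ is
\begin{gather}
 A(g,h)=\overline{A(h,g)}=A(-h,g-h),\qquad
 A(g,0)=\delta_{g,0}-\frac1{\lambda-1},\label{I1}\\
 \sum_mA(g+m,h)A(h,m)=\delta_{g,0}-\frac{\delta_{h,0}}\lambda,\label{I2}\\
 \sum_mA(m,g+h)A(g,m+j)A(h,m+l)=A(g+l,j)A(h+j,l)
 -\frac{\delta_{g,0}\delta_{h,0}}\lambda.\label{I3}
\end{gather}
A solution defines endomorphisms $\theta_g$ and $\rho$ of the Cuntz algebra with
generators $s$ and $t_g$, $g\in G$. They are given by $\theta_g(s)=s$,
$\theta_g(t_h)=t_{h+2g}$ and
\begin{equation}\label{rho}
\begin{aligned}
 \rho(s)&=\lambda^{-1}s+\lambda^{-1/2}\sum_gt_gt_g,\\
 \rho(t_g)&=\lambda^{-1/2}st_{-g}^*+t_{-g}ss^*
 +\sum_{h,j}A(g+h,g+j)\,t_ht_{g+h+j}t_j^* .
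\end{aligned}
\end{equation}
They satisfy $\theta_g\rho=\rho\theta_{-g}$ and
$\rho^2(x)=sxs^*+\sum_gt_g\theta_g\rho(x)t_g^*$. The $\theta_g$ and
$\theta_g\rho$ are the simple objects of a unitary fusion category $\C_A$ with
the fusion rules (\ref{HI}). In it $d_\rho=\lambda$, and the associator is
trivial on $G$. It is the even part of the Haagerup--Izumi subfactor belonging
to $A$.

From now on $G=\mathbb Z/p$ for an odd prime $p$. The polynomial $x^2-px-1$ is
irreducible over $\mathbb Q$, and it has two roots in $\mathbb Z_p$, congruent
to $1$ and to $-1$. We fix an isomorphism
$\iota:\mathbb C\to\overline{\mathbb Q}_p$ with
\[
 \iota(\lambda)\equiv-1\pmod p
\]
and omit it from the notation. Let $K$ contain $\lambda^{1/2}$, the $p$-th roots
of unity and the values of $A$. Both $\lambda$ and $\lambda-1$ are units of
$\OO$.

We need an elementary lemma. It is the one behind Frenkel's proof \cite{F} of
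Chebotarev's theorem on the Fourier matrix. Its use below is a $p$-adic version
of Haagerup's argument for the finiteness of the set of cyclic $p$-roots
\cite{Haa}.

\begin{lemma}\label{sparse}
A polynomial in $k[x]$ of degree less than $p$ with exactly $w\ge1$ non-zero
terms is not divisible by $(x-1)^w$.
\end{lemma}

\begin{proof}
Suppose that $\sum_mc_mx^m$ is divisible by $(x-1)^w$. Applying $(x\,d/dx)^i$
and setting $x=1$ gives $\sum_mc_mm^i=0$ for $0\le i<w$. The $w$ exponents $m$
are distinct in $k$, so this Vandermonde system has only the zero solution.
\end{proof}

\begin{prop}\label{good}
For every solution $A$ of Izumi's system for $G=\mathbb Z/p$, the category
$\C_A$ has good reduction at $\iota$.
\end{prop}

\begin{proof}
We first show that the values of $A$ lie in $\OO$. For $A(g,0)$ this is clear
from (\ref{I1}). Fix $g\neq0$ and put $u_m=A(m,g)$ and $v_m=A(g,m)$. By
(\ref{I1}),
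\[
 u_0=v_0=u_g=v_g=-\frac1{\lambda-1}.
\]
Let $m\neq0,g$, and take $h=j=0$ and $l=-m$ in (\ref{I3}). Since
$\sum_iu_iv_i=1$ by (\ref{I2}), we get
\[
 u_mv_m-\frac1{\lambda-1}=\frac1{(\lambda-1)^2},
 \qquad\text{that is,}\qquad u_mv_m=\frac\lambda{(\lambda-1)^2}.
\]
Thus $\val v_m=-\val u_m$ for all $m\in G$. Equation (\ref{I2}) says that
\[
 \Big(\sum_mu_mx^m\Big)\Big(\sum_mv_mx^{-m}\Big)=1\qquad\text{in }K[x]/(x^p-1).
\]

Suppose that $\val u_m$ is not constant. Divide each of the two factors by a
coefficient of minimal valuation and reduce modulo $\pi$. The two minima have
the negative sum $\min\val u_m-\max\val u_m$. So we obtain non-zero elements
$\bar u,\bar v$ of $k[x]/(x-1)^p$ with $\bar u\bar v=0$. Represent them by
polynomials of degree less than $p$, with $w$ and $w'$ terms. Their orders of
vanishing at $x=1$ add up to at least $p$. By Lemma~\ref{sparse},
$w+w'\ge p+2$. But $w$ counts the $m$ at which $\val u_m$ is minimal, and $w'$
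counts those at which it is maximal. So $w+w'\le p$, a contradiction. Hence
$\val u_m=\val u_0=0$ for all $m$.

Next we pass to the associator. Let $L_K$ be the $K$-algebra generated by
$s,t_g,s^*,t_g^*$ subject to the Cuntz relations, and let $L_\OO$ be its
$\OO$-subalgebra with the same generators. The algebra $L_K$ acts on the vector
space whose basis consists of the infinite words in $s$ and the $t_g$, by adding
and deleting initial letters. As $L_\OO$ preserves the $\OO$-span of this basis,
$L_\OO\cap K1=\OO1$. By (\ref{rho}), its adjoint and (\ref{I1}), the
endomorphisms $\theta_g$ and $\rho$ preserve $L_\OO$.

As bases of the spaces $\Hom(Z,X\ot Y)$, for simple $X,Y,Z$, we can take
elements among $1$, $s$ and the $t_g$. In these bases the matrix entries of the
associator and of its inverse are scalars of the forms $y_1^*y_2^*X(y_3)y_4$ and
$y_4^*X(y_3^*)y_2y_1$. Here the $y_i$ are basis elements and $X$ is one of the
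endomorphisms $\theta_g,\theta_g\rho$. These scalars lie in $L_\OO$, hence in
$\OO$. So the bases define a monoidal category over $\OO$. It is rigid, because
each $\theta_g$ is invertible and each $\theta_g\rho$ is self-dual with the unit
$s^*\theta_g\rho(s)=\lambda^{-1}$ as its zigzag scalar.
\end{proof}

\begin{theorem}\label{HIthm}
Let $p$ be an odd prime and $A$ a solution of Izumi's system for
$G=\mathbb Z/p$. For every $\omega\in H^3(G,\mathbb C^\times)\cong\mathbb Z/p$
there is a pseudo-unitary complex fusion category $\C_A^\omega$ with the fusion
rules (\ref{HI}) whose associator on $G$ has class $\omega$. Up to gauge
equivalence, these $p$ categories are exactly the deformations of the
$\OO$-form of $\C_A$ constructed in Proposition~\ref{good}.

In particular, twisted Haagerup--Izumi categories exist for $\mathbb Z/5$ and
for $\mathbb Z/7$, with every $\omega$.
\end{theorem}

\begin{proof}
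By Proposition~\ref{good} and Lemma~\ref{piv}, $\C_A$ comes from a spherical
fusion category over $\OO$. The group $S=G$ acts freely on its simple objects,
with orbit representatives $\one$ and $\rho$. The index (\ref{index}) is
$1+\lambda^2\equiv2$, a unit.

We have $Q_X=G$ for all $X$, and $\alpha_X$ is the identity for invertible $X$
and the inversion otherwise. The inversion of a cyclic group acts on its
cohomology by $-1$ in degree $2$ and by $+1$ in degree $3$. Therefore
\[
 H^2(G,k)^{\st}=0,\qquad H^3(G,U_1)^{\st}=H^3(G,U_1)\cong\mu_p ,
\]
and the latter group maps isomorphically onto $H^3(G,\mathbb C^\times)$. By
Theorem~\ref{main} there is, up to gauge equivalence, exactly one deformation
for each $\omega$. By Lemma~\ref{isfusion} it is a fusion category, and we let
$\C_A^\omega$ be its extension to $\mathbb C$.

By Theorem~\ref{cohom} the second cohomology of the reduction vanishes. So
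Lemma~\ref{isfusion} gives a pivotal structure on the deformation whose
dimensions $d'_X$ are congruent to $d_X$. The relations $g^p=\one$ and
$g\rho g=\rho$ in (\ref{HI}) force $d'_g=1$. Then $d'_\rho$ is a root of
$x^2-px-1$ congruent to $\lambda$, so $d'_\rho=\lambda$. Thus all dimensions are
positive, and $\C_A^\omega$ is pseudo-unitary.

The last statement follows because Izumi's system has solutions for $p=5$
\cite{I1} and for $p=7$ \cite{EG1}.
\end{proof}

\begin{rem}
An automorphism of $G$ multiplies $\omega$ by a square. So the quadratic
residues and the non-residues give at least two inequivalent twisted categories
for each $A$. Neither is equivalent to $\C_A$ or to a Galois conjugate of it.

For $p=3,5,7$ they are not even Morita equivalent to $\C_A$. If $\omega\ne0$, the
Frobenius--Schur exponent of the subcategory generated by $G$ is $p^2$. By
\cite{NS} the order of the ribbon twist of the centre of $\C_A^\omega$ is then
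divisible by $p^2$. For the centre of $\C_A$ this order is $p(p^2+4)$
\cite{I1,EG1}.
\end{rem}

We end by returning to Hopf algebroids. By \cite{Hay,O}, $\C_A^\omega$ is the
category of modules over a semisimple weak Hopf algebra with base algebra
$\mathbb C^{2p}$. This is a Hopf algebroid in the sense of \cite{B,BSz}. For
$\omega\neq0$ it has the same fusion rules as the one belonging to $\C_A$. It
cannot be reached from that one by a bialgebroid isomorphism, a twist of the
antipode or a twist of the coproduct, since all of these preserve the monoidal
category of modules.

\end{document}
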